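\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\mincut}{mincut}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\DC}{DC}
\DeclareMathOperator{\GF}{GF}

\title{When Does Helper Node Selection Improve Regenerating Codes? A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regenerating code stores a file on $n$ nodes so that any $k$ nodes can recover it and a failed node can be rebuilt from $d$ helpers. Ahmad and Wang determined the $(n,k,d)$ values for which choosing the helpers gives a better storage-bandwidth tradeoff than \emph{blind repair}, and showed that a code realizes the gain. This paper gives a short, self-contained proof of their theorem, including the converse for history-dependent choices and the code construction.

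Two observations account for the simplification. First, a cut of the information flow graph can be bounded by examining only one copy of each node. This gives the exact min-cut of every scheme with fixed helper sets. Second, for the code used here, any $k$ nodes know all the packets that cross a certain cut, and those packets are evaluations of one linearized polynomial at independent points. The code therefore attains the min-cut, whose value never has to be computed. It is an exact-repair code given by a formula over a specified field.
\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{distributed} storage system must keep a file recoverable while its nodes fail and are replaced. Regenerating codes (RCs) \cite{dimakis} trade the storage used by each node against the amount of data that a replacement node, the \emph{newcomer}, downloads from its \emph{helpers}. The tradeoff in \cite{dimakis} is that of \emph{blind repair} (BR), in which the code has to work whichever helpers are used. A system that chooses its helpers can sometimes do better.

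As an example, take five nodes that store two packets each. A newcomer downloads one packet from each of two helpers, and any three nodes must recover the file. Under BR the file has at most three packets. Now let node $4$ store $(a_0,a_1)$, let node $5$ store $(c_0,c_1)$, and let node $v\in\{1,2,3\}$ store $(a_0+va_1,\,c_0+vc_1)$, all over $\GF(7)$. Nodes $1,2,3$ can be repaired from nodes $4$ and $5$, which in turn can be repaired from nodes $1$ and $2$. Any three nodes include either two of $1,2,3$ or both of $4,5$, so they recover all four packets.

For which parameters is such a gain possible? Ahmad and Wang \cite[Proposition~1]{aw} gave the complete answer. The converse part of their proof is fairly short. The achievability part is long, because it calculates the min-cut of their \emph{family repair} and \emph{family-plus repair} schemes, and then matches that value by counting the independent packets of a randomly generated code.

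We prove the same theorem without either calculation. To beat BR, it is enough that two of the first few nodes behind a cut do not help each other, and the pigeonhole principle supplies such a pair. To show that a code attains the min-cut, it is enough to find, for each set of $k$ nodes, \emph{some} cut whose packets are independent and known to those nodes. The only algebra needed is the Vandermonde determinant and polynomial interpolation over a finite field.

\section{Problem Statement}
\subsection{Regenerating Codes with Helper Selection}
The nodes are indexed by $[n]=\{1,\dots,n\}$, and throughout
\begin{align*}
n\geq 2,\qquad 1\leq k\leq n,\qquad 1\leq d\leq n-1.
\end{align*}
In particular, $k>d$ is allowed. Each node has storage $\alpha>0$. Nodes fail one at a time, and the newcomer downloads an amount $\beta>0$ from each of $d$ other nodes. An RC meets the \emph{reliability requirement} if, after every finite sequence of failures and repairs, any $k$ nodes can recover the file, whose size is $\mathcal{M}$. Repair is \emph{exact} if it restores the lost content itself. The model does not require this.

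A \emph{(dynamic) helper selection scheme} $A$ chooses the helpers as a function of the whole history. It is \emph{stationary} if each node $v$ always uses the same helper set $D_v$.

\subsection{Information Flow Graphs and the Standard Cut}
The information flow graph (IFG) of a finite history \cite{dimakis} contains an initial \emph{copy} of each node and one further copy for each repair. The latest copy of a node is \emph{active}. A copy $x$ consists of a \emph{storage edge} $x_{\inp}\to x_{\out}$ of capacity $\alpha$. If $x$ is initial, an edge of infinite capacity enters $x_{\inp}$ from the source $s$. If $x$ is a newcomer, $d$ \emph{repair edges} of capacity $\beta$ enter $x_{\inp}$ from the outputs of the copies that helped it. A data collector $t$ has edges of infinite capacity from the outputs of $k$ active copies.

Let $\mathcal{G}_A$ be the set of IFGs that can arise under $A$, and let $\DC(G)$ be the set of data collectors of $G$. We write
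\begin{align*}
C(A)&=\min_{G\in\mathcal{G}_A}\ \min_{t\in\DC(G)}\mincut_G(s,t),\\
g(j)&=\min\big((d-j)^+\beta,\alpha\big),\qquad
C_{\mathrm{BR}}=\sum_{i=1}^{k}g(i-1),
\end{align*}
where $(x)^+=\max(x,0)$. Note that $g$ is non-increasing. The condition $\mathcal{M}\leq C(A)$ is necessary for reliability under $A$ \cite{ahlswede}, and $\mathcal{M}\leq C_{\mathrm{BR}}$ is the tradeoff of BR \cite{dimakis,wu}. These two facts explain the meaning of the theorem, but its proof does not use them.

We do use the following cut, which comes from \cite{dimakis}. Let $x^1,\dots,x^k$ be distinct active newcomers in some $G\in\mathcal{G}_A$, from oldest to youngest, and suppose that exactly $z_i$ of these copies helped $x^i$. Put on the sink side their data collector, every $x^i_{\out}$, and those $x^i_{\inp}$ for which $(d-z_i)\beta<\alpha$. The cut edges that end in $x^i$ have total capacity $g(z_i)$, so
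\begin{align}\label{eq:cut}
C(A)\leq\sum_{i=1}^k g(z_i).
\end{align}

\subsection{Comparison to Earlier Proofs and Codes}
\begin{table*}[t]
\caption{The steps of the achievability proof in \cite{aw} and their counterparts in this paper.}
\label{tab:comparison}
\centering
\begin{tabular}{|p{2.5cm}||p{7.6cm}|p{5.8cm}|}
\hline
Step & Ahmad and Wang \cite{aw} & This paper\\
\hline\hline
Min-cut formula & A bound over node sequences with repetitions, which a four-step procedure then removes (Propositions~2 and~3, Appendices~B--D) & One copy of each node is examined, so no repetition occurs (Section~\ref{sec:cutproof})\\
\hline
Gain over BR & A minimizing permutation and a minimizing split among groups are found (Propositions~4, 8, and~9, Appendices~F, I, and~J) & The pigeonhole principle (Section~\ref{sec:mainproof})\\
\hline
Code construction & Random linear network coding followed by verification (Lemma~2, Appendix~K) & Formulas \eqref{eq:point} and \eqref{eq:poly}\\
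\hline
File recovery & A counting subroutine, an exchange argument, and a case analysis (Proposition~11, Claims~3--5) & One cut (Section~\ref{sec:codeproof})\\
\hline
\end{tabular}
\end{table*}

The closest work is \cite{aw} itself. Its authors later presented the graph analysis \cite{awpart1,awjournal} and the code \cite{awcode} separately. These versions also go through the min-cut of the family schemes and a matching edge count, and we know of no other proof of the full theorem. Recent work of Gao and Shum \cite{gao} uses helper selection for a different purpose, namely to attain $C_{\mathrm{BR}}$ with optimal disk access.

Table~\ref{tab:comparison} lists the steps that we replace. We keep the helper sets of \cite{aw}, and its idea of letting a node with surplus neighbors send them linear combinations of its $d$ packets. Our converse also follows the ideas of \cite{aw}. Its greedy selection is the induction of \cite[Lemma~1]{aw} unrolled, and its coloring argument is a shorter form of the parity argument in \cite[Claim~1]{aw}. Charging the edges of a cut to copies in order of age is due to \cite{dimakis}.

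The ingredients of the code are known as well. Packets are placed on the edges of a complete graph in \cite{rashmi}, and of a regular graph in the fractional repetition codes of \cite{rouayheb}. Silberstein and Etzion \cite{silberstein} showed that, for $k\leq d$, a $d$-regular graph without a $k$-clique beats BR, and they analyzed regular Tur\'an graphs. Regular graphs cannot cover all parameters, since $nd$ may be odd. Imposing a short code on the edges at a vertex goes back to Tanner \cite{tanner}. Our outer code is a Gabidulin code \cite{gabidulin}, used as in \cite{rawat,kamath} to reduce file recovery to a rank condition. What we add is the restriction to one copy per node and the use of a cut to verify that rank condition.

\section{Preview of the Results}
Three small cases illustrate the statements of the next section.

\emph{Result~1:} For $(n,k,d)=(6,3,4)$, let every node fail once. Whatever the scheme does, there are three newcomers of which each helped the younger ones. By \eqref{eq:cut}, no scheme beats BR.

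\emph{Result~2:} For $(n,k,d)=(7,3,3)$ and $(\alpha,\beta)=(3,1)$, split the nodes into $\{1,2,3,4\}$ and $\{5,6,7\}$, and give each node three fixed helpers in the other part. Two of any three nodes lie in the same part. This raises the min-cut from $C_{\mathrm{BR}}=6$ to $7$.

\emph{Result~3:} There is no $3$-regular graph on seven vertices, so no code on a regular graph realizes Result~2. The code of Section~\ref{sec:code} on the complete bipartite graph $K_{4,3}$ does so, with exact repair.

\section{The Main Results}
\subsection{When Does the Choice of Helpers Matter?}
The following is the theorem of Ahmad and Wang.

\begin{proposition}\label{prop:main}
Consider the conditions
\begin{enumerate}
\item[(i)] $d=1$, $k=3$, and $n$ is odd;
\item[(ii)] $k\leq\lceil n/(n-d)\rceil$.
\end{enumerate}
If either holds, then $C(A)=C_{\mathrm{BR}}$ for every dynamic scheme $A$ and every $(\alpha,\beta)$. If neither holds, then there are a scheme $A$ and a pair $(\alpha,\beta)$ with $C(A)>C_{\mathrm{BR}}$. For this scheme and this pair, and for every $\mathcal{M}\leq C(A)$, there is an explicit RC over a finite field that meets the reliability requirement.
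\end{proposition}

The proof is in Section~\ref{sec:mainproof}. It rests on the next two propositions, which are proved independently of it.

\subsection{The Min-Cut of a Stationary Scheme}
\begin{proposition}\label{prop:cut}
Every scheme $A$ satisfies $C(A)\geq C_{\mathrm{BR}}$. If $A$ is stationary, then
\begin{align}\label{eq:formula}
C(A)=\min_{v_1,\dots,v_k}\ \sum_{i=1}^k g(z_i),
\end{align}
where the minimum is over sequences of $k$ distinct nodes and $z_i=|D_{v_i}\cap\{v_1,\dots,v_{i-1}\}|$.
\end{proposition}

The proof is in Section~\ref{sec:cutproof}. The first assertion is the bound of \cite{dimakis}. The second is proved in \cite[Proposition~3]{aw} for the family repair scheme.

\subsection{Helper Graphs and Their Codes}
\begin{definition}
A \emph{helper graph} is a simple graph $H$ on $[n]$ in which every degree is at least $d$ and no two nodes of degree greater than $d$ are adjacent. Nodes of degree $d$ are \emph{light}, and the others are \emph{heavy}. The stationary scheme $A_H$ takes $D_v$ to be the $d$ smallest neighbors of $v$.
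\end{definition}

\begin{proposition}\label{prop:code}
Let $H$ be a helper graph, let $(\alpha,\beta)=(d,1)$, and let $p>n$ be a prime. There is an explicit exact-repair code over $\GF(p^{nd})$ that uses $A_H$ and meets the reliability requirement for a file of $C(A_H)$ packets.
\end{proposition}

Here a packet is one field element. The code and the proof are in Section~\ref{sec:code}.

\section{The Min-Cut Proofs}
\subsection{Proof of Proposition~\ref{prop:main}}\label{sec:mainproof}
Put $r=\lceil n/(n-d)\rceil$.

\emph{The converse.} Fix $A$ and $(\alpha,\beta)$. By Proposition~\ref{prop:cut}, it suffices to show $C(A)\leq C_{\mathrm{BR}}$. Let nodes $1,\dots,n$ fail in this order, and let $D_v$ be the helper set that $A$ chooses for $v$.

Suppose that (ii) holds. Start with $R=[n]$. While $R$ is nonempty, select its largest element $v$ and replace $R$ by $R\cap D_v$. Each step removes $v$, and removes at most $n-d$ elements in all, so at least $r\geq k$ nodes are selected. Each selected node was helped by all the smaller selected nodes, which had already been replaced. Applying \eqref{eq:cut} to $k$ of these newcomers, with $z_i=i-1$, gives $C(A)\leq C_{\mathrm{BR}}$.

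Suppose that (i) holds, so that $C_{\mathrm{BR}}=\min(\alpha,\beta)$. Give the $n$ newcomers distinct colors, and let each later newcomer inherit the color of its only helper. As long as some color belongs to exactly one active copy, let that copy fail. Each such failure eliminates a color, so the process stops. Every remaining color then has at least two active copies, and since $n$ is odd, some color has at least three. Every path from $s$ to a data collector on three such copies uses both the single repair edge and the storage edge of the first copy of that color. Hence $C(A)\leq\min(\alpha,\beta)$.

\emph{Achievability.} Suppose that neither condition holds. Take $(\alpha,\beta)=(d,1)$, so that $g(j)=(d-j)^+$. In \eqref{eq:formula} we always have $g(z_i)\geq g(i-1)$. We give a helper graph $H$ for which, in every sequence $v_1,\dots,v_k$, one of these inequalities is strict.

\underline{Case 1:} $d\geq2$. Split $[n]$ into $r$ consecutive blocks of size $n-d$, the last possibly smaller, and join all pairs of nodes in different blocks. Only the nodes of a smaller block are heavy, so this is a helper graph. Since $r<k\leq n$, we have $n-d\geq2$, and thus
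\begin{align*}
r=1+\left\lceil\frac{d}{n-d}\right\rceil\leq1+\left\lceil\frac d2\right\rceil\leq d.
\end{align*}
Two of $v_1,\dots,v_{r+1}$ lie in the same block. Hence $z_i<i-1\leq d$ for some $i$, and $g(z_i)>g(i-1)$.

\underline{Case 2:} $d=1$. Here $r=2$, so $k\geq3$, and $k\geq4$ if $n$ is odd. Let the components of $H$ be single edges, together with one path on three nodes if $n$ is odd. This is a helper graph whose components have fewer than $k$ nodes. The first $v_i$ outside the component of $v_1$ has $z_i=0$, so $g(z_i)=1>0=g(i-1)$.

In both cases $C(A_H)>C_{\mathrm{BR}}$. Proposition~\ref{prop:code} supplies the code for $\mathcal{M}=C(A_H)$, and a smaller file is padded with zeros. \hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:cut}}\label{sec:cutproof}
Consider a cut of finite capacity between $s$ and a data collector in some $G\in\mathcal{G}_A$. Call a copy \emph{marked} if its output is on the sink side. At least $k$ nodes have a marked copy. For each such node, keep only its \emph{oldest} marked copy. List the kept copies from oldest to youngest, with initial copies in any order. Let $x^1,\dots,x^k$ be the first $k$ of them. They belong to distinct nodes $v_1,\dots,v_k$.

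If $x^i_{\inp}$ is on the source side, then the storage edge of $x^i$ is cut, and it has capacity $\alpha$. Otherwise $x^i$ is a newcomer, because the cut is finite, and each of its repair edges from an unmarked copy is cut. A marked copy that helped $x^i$ is older than $x^i$, so it belongs to one of $v_1,\dots,v_{i-1}$. Since the helpers are distinct nodes, there are at most $i-1$ such copies, and at most $z_i$ if $A$ is stationary.

In either case, the cut edges that end in $x^i$ have total capacity at least $g(i-1)$, and at least $g(z_i)$ if $A$ is stationary. Summing over $i$ proves $C(A)\geq C_{\mathrm{BR}}$ and the inequality ``$\geq$'' in \eqref{eq:formula}. For ``$\leq$'', let any $k$ distinct nodes $v_1,\dots,v_k$ fail in this order and apply \eqref{eq:cut}. \hfill\IEEEQED

\section{Explicit Codes on Helper Graphs}\label{sec:code}
\subsection{The Description of the Code}
Fix a basis $\{\theta_{u,j}:u\in[n],\ 0\leq j<d\}$ of $\GF(p^{nd})$ over $\GF(p)$. Linear independence and span always refer to $\GF(p)$. The \emph{owner} of an edge of $H$ is its heavy endpoint if it has one, and its smaller endpoint otherwise. To an edge $e$ with owner $u$ and other endpoint $v$, assign the point
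\begin{align}\label{eq:point}
b_e=\sum_{j=0}^{d-1}v^j\,\theta_{u,j}.
\end{align}

{\bf Property~1:} If a set of edges contains at most $d$ edges at each heavy node, then its points are linearly independent.

Indeed, every node owns at most $d$ of these edges. The points with a common owner are independent by the Vandermonde determinant, since $1,\dots,n$ are distinct modulo $p$. Different owners use disjoint parts of the basis.

{\bf Property~2:} The points of any $d$ edges at a node $u$ span the points of all edges at $u$.

Indeed, a light node has only $d$ edges. A heavy node $u$ owns all its edges, so any $d$ of their points form a basis of the span of $\theta_{u,0},\dots,\theta_{u,d-1}$.

{\bf Encoding:} Let $\mathcal{M}=C(A_H)$, which is a positive integer at $(\alpha,\beta)=(d,1)$. Represent the file $m_0,\dots,m_{\mathcal{M}-1}\in\GF(p^{nd})$ by the polynomial
\begin{align}\label{eq:poly}
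f(X)=\sum_{i=0}^{\mathcal{M}-1}m_iX^{p^i}.
\end{align}
The packet of an edge $e$ is $f(b_e)$. Node $u$ stores the $d$ packets of the edges $\{u,v\}$ with $v\in D_u$.

\subsection{Proof of Proposition~\ref{prop:code}}\label{sec:codeproof}
The map $f$ is $\GF(p)$-linear. By Property~2, any $d$ packets on edges at a node therefore determine all the packets at that node. In particular, each node can compute the packet of each of its edges.

\emph{Repair.} When $u$ fails, each $v\in D_u$ sends the packet of $\{u,v\}$. These are exactly the packets that $u$ stored. The contents of the nodes thus never change.

\emph{Recovery.} Let $S$ be a set of $k$ nodes. Let $T$ be the set of light nodes in $S$, and let $Y$ be the set of heavy nodes that lie in $S$ or have at least $d$ neighbors in $S$. Then $S\subseteq Y\cup T$. The nodes of $S$ know $d$ packets at each node of $Y\cup T$, and hence know the packet of every edge that meets $Y\cup T$.

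Now consider the history in which the nodes of $Y$ fail once each, followed by the nodes of $T$ once each. Let $E$ be the set of edges of $H$ along which some newcomer downloads from an initial copy. Every edge of $E$ meets $Y\cup T$, so $S$ knows its packet. We check two facts about $E$.

\begin{enumerate}
\item \emph{$E$ has at least $\mathcal{M}$ edges.} In the IFG of this history, put both vertices of every newcomer, and the data collector of $S$, on the sink side. The capacity of this cut is the number of downloads from initial copies. No edge of $H$ carries two such downloads, because the endpoint repaired second finds the other already replaced. Thus the capacity is $|E|$, and $|E|\geq C(A_H)=\mathcal{M}$.

\item \emph{$E$ has at most $d$ edges at each heavy node $y$.} All neighbors of $y$ are light. If $y\in Y$, then $y$ is replaced before any of its neighbors fails, so its edges in $E$ are those of its own $d$ downloads. If $y\notin Y$, then its edges in $E$ all lead to $T$, where it has fewer than $d$ neighbors.
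\end{enumerate}

By Property~1, the nodes of $S$ know $f$ at $\mathcal{M}$ linearly independent points. By linearity, they know $f$ at all $p^{\mathcal{M}}$ points of the span. Since $\deg f\leq p^{\mathcal{M}-1}$, interpolation recovers $f$, and hence the file. \hfill\IEEEQED

\begin{remark}
The graph in Case~1 of Section~\ref{sec:mainproof} gives the family repair scheme of \cite{aw}. The family-plus repair scheme comes from a disjoint union of such graphs, which is again a helper graph, and Case~2 is its instance for $d=1$. Proposition~\ref{prop:code} therefore attains the min-cut of both schemes at $\alpha=d\beta$, as the codes of \cite{aw} do. That the min-cut is attainable for \emph{every} scheme and every $(\alpha,\beta)$ is a separate statement, left as Assumption~1 in \cite{aw}. We neither use nor claim it.
\end{remark}

\section{Conclusion}
We have reproved the Ahmad--Wang characterization of when helper selection improves regenerating codes, for all $(n,k,d)$ and with an explicit exact-repair code. Examining one copy of each node gives the min-cut of any stationary scheme, and a single cut proves that the code attains the min-cut on any helper graph. The field $\GF(p^{nd})$ was chosen to keep the construction short, and we have made no attempt to reduce its size.

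\begin{thebibliography}{99}
\bibitem{ahlswede}
R.~Ahlswede, N.~Cai, S.-Y.~R. Li, and R.~W. Yeung, ``Network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~4, pp. 1204--1216, 2000.

\bibitem{aw}
I.~Ahmad and C.-C. Wang, ``When and by how much can helper node selection improve regenerating codes?'' arXiv:1401.4509, 2014.

\bibitem{awpart1}
I.~Ahmad and C.-C. Wang, ``When can helper node selection improve regenerating codes? Part~I: Graph-based analysis,'' arXiv:1604.08231, 2016.

\bibitem{awcode}
I.~Ahmad and C.-C. Wang, ``Flexible fractional repetition codes for distributed storage networks,'' arXiv:1604.08230.

\bibitem{awjournal}
I.~Ahmad and C.-C. Wang, ``When can intelligent helper node selection improve the performance of distributed storage networks?'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.

\bibitem{dimakis}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, pp. 4539--4551, 2010.

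\bibitem{rouayheb}
S.~El~Rouayheb and K.~Ramchandran, ``Fractional repetition codes for repair in distributed storage systems,'' in \emph{Proc. 48th Allerton Conf.}, 2010, pp. 1510--1517.

\bibitem{gabidulin}
E.~M. Gabidulin, ``Theory of codes with maximum rank distance,'' \emph{Probl. Inf. Transm.}, vol.~21, pp. 1--12, 1985.

\bibitem{gao}
M.~Gao and K.~W. Shum, ``Access-optimal functional-repair regenerating codes,'' arXiv:2612.12948, 2026.

\bibitem{kamath}
G.~M. Kamath, N.~Silberstein, N.~Prakash, A.~S. Rawat, V.~Lalitha, O.~O. Koyluoglu, P.~V. Kumar, and S.~Vishwanath, ``Explicit MBR all-symbol locality codes,'' arXiv:1302.0744, 2013.

\bibitem{rashmi}
K.~V. Rashmi, N.~B. Shah, P.~V. Kumar, and K.~Ramchandran, ``Explicit construction of optimal exact regenerating codes for distributed storage,'' in \emph{Proc. 47th Allerton Conf.}, 2009.

\bibitem{rawat}
A.~S. Rawat, O.~O. Koyluoglu, N.~Silberstein, and S.~Vishwanath, ``Optimal locally repairable and secure codes for distributed storage systems,'' arXiv:1210.6954, 2012.

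\bibitem{silberstein}
N.~Silberstein and T.~Etzion, ``Optimal fractional repetition codes based on graphs and designs,'' arXiv:1401.4734, 2014.

\bibitem{tanner}
R.~M. Tanner, ``A recursive approach to low complexity codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~5, pp. 533--547, 1981.

\bibitem{wu}
Y.~Wu, ``Existence and construction of capacity-achieving network codes for distributed storage,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~28, no.~2, pp. 277--288, 2010.
\end{thebibliography}

\end{document}
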